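\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft

\title{Continuous behaviour of perturbative Yang-Mills theories between two
walls in the limit $D\to 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar Wilson loops in $D=2+\epsilon$ dimensions, in Feynman gauge,
between a Dirichlet wall and a Neumann wall a distance $R$ apart. We show
that every order of perturbation theory is analytic at $\epsilon=0$, and that
at this point the series sums to the exact two-dimensional result, for any
$R$ and any simple gauge group. No instantons are needed, and the large-time
limit commutes with $\epsilon\to0$. At ${\cal O}(g^4)$ the known violation of
the area law in infinite volume reappears multiplied by
$1-(\ell/R)^{2\epsilon}$, where $\ell$ is the size of the loop.
\end{abstract}

\narrowtext

\section{Introduction}

Yang-Mills (YM) theory on the Euclidean plane can be solved exactly
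\cite{exact,driver}. A simple contour of area ${\cal A}$, carrying a
representation with Casimir constant $C_F$, has the Wilson loop
\begin{equation}
\label{area}
{\cal W}^{ex}=\exp\left(-\frac12 g^2C_F{\cal A}\right),
\end{equation}
and ${\cal W}^{ex}$ is known for self-intersecting contours as well. It is
natural to ask whether the perturbation theory used in higher dimensions
returns this solution when $D\to2$.

Already at $D=2$ the perturbative answer depends on the treatment of infrared
(IR) singularities. The instantaneous axial-gauge propagator \cite{thooft}
gives eq.(\ref{area}). The causal prescription of Wu, Mandelstam and
Leibbrandt \cite{WML} gives extra terms containing the adjoint Casimir
constant $C_A$ \cite{BDG,BCN}. Its series was summed in ref.\cite{SK} and
identified in ref.\cite{BG} with the zero-instanton sector on a large sphere.

The limit $D\to2$ in unbounded space gives a third answer. It was found for a
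light-like rectangle in ref.\cite{BDG}, and for a very elongated space-time
rectangle, in Feynman gauge, in ref.\cite{BBN1}. Bassetto, Begliuomini and
Nardelli \cite{BBN2} then treated in light-cone gauge a rectangle with finite
sides $2L$ and $2T$. They showed that the non-Abelian part of the $g^4$
coefficient tends to $C_FC_A(LT/\pi)^2(1+\pi^2/3)$, the first term being due
to a self-energy diagram which does not exist at $D=2$. After the rotation
$T\to-iT$, with ${\cal A}=4LT$, their result reads
\begin{equation}
\label{BBN}
\lim_{\epsilon\to0}{\cal W}^\infty_4={\cal W}_4^{ex}-B{\cal A}^2,\qquad
B=\frac{C_FC_A}{16\pi^2}\left(1+\frac{\pi^2}{3}\right).
\end{equation}
The subscript gives the order in $g$, and $\infty$ refers to infinite volume.
They concluded that the perturbative theory is discontinuous, and that the
limits $T\to\infty$ and $\epsilon\to0$ cannot be exchanged. They also asked
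why the choice of vacuum should be decisive just at $D=2$.

Later work has clarified the strictly two-dimensional case. Nguyen compared
Coulomb and holomorphic gauges with the exact solution \cite{Ng1}, and proved
that the instantaneous axial-gauge rules reproduce it to all orders
\cite{Ng2}. Iraso and Mnev recovered the exact partition function by gluing
perturbative amplitudes on surfaces with boundaries \cite{IM}. For $D\neq2$,
Pineda and Stahlhofen examined the approach to two dimensions of the first few
orders of the static energy \cite{PS}. Obstructions to continuation in $D$ of
another kind, tied to identities peculiar to low dimensions, are discussed in
ref.\cite{DLR}. We know of no earlier proof that a $D$-dimensional
perturbative expansion of non-Abelian Wilson loops tends to ${\cal W}^{ex}$,
even at ${\cal O}(g^4)$.

In this paper we give such a proof to all orders. We keep the Feynman gauge
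and dimensional regularization, and place the theory between two parallel
walls a distance $R$ apart, one of Dirichlet and one of Neumann type. Our main
result is that each coefficient ${\cal W}_{2n}(\gamma;\epsilon,R)$ of a planar
loop $\gamma$ is analytic in a neighbourhood of $\epsilon=0$, and that
\begin{equation}
\label{main}
\lim_{\epsilon\to0}{\cal W}_{2n}(\gamma;\epsilon,R)={\cal W}^{ex}_{2n}(\gamma)
\qquad\mbox{for every $n$ and every $R$.}
\end{equation}
The contour may intersect itself or wind several times. It also follows that
$T\to\infty$ and $\epsilon\to0$ commute at every order.

We then connect eq.(\ref{main}) with eq.(\ref{BBN}). For a fixed contour of
size $\ell$ in the middle of the slab, and small $\epsilon\geq0$, we find
\begin{equation}
\label{cross}
{\cal W}_4(\gamma;\epsilon,R)={\cal W}_4^{ex}(\gamma)
-B{\cal A}^2\left[1-\left(\frac{\ell}{R}\right)^{2\epsilon}\right]
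+{\cal O}(\epsilon)+{\cal O}\left(\sqrt{\ell/R}\right),
\end{equation}
with errors uniform in $\epsilon$ and $R$. Here ${\cal A}$ is the signed
area, each region being counted with its winding number. The exact law and the
result of ref.\cite{BBN2} are the two ends of this formula.

The boundary conditions were considered by Boyer in electrodynamics
\cite{Boyer} and by L\"uscher in YM theory \cite{Lu}. The idea of deriving
invariance under area-preserving maps from independence of the gauge-fixing
metric appears in ref.\cite{Ng1}. To prove eq.(\ref{main}) we take from the
literature the BRST identities of dimensional regularization and the
axial-gauge form of ${\cal W}^{ex}$. For eq.(\ref{cross}) we use in addition
the operator product expansion and the number $B$ in eq.(\ref{BBN}).

\section{The calculation}

We use Euclidean coordinates $(z,t,x_\perp)$, where $0\le z\le R$ and
$x_\perp$ has $\epsilon$ components. The indices $\alpha,\beta$ label the
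$D-1$ directions parallel to the walls, and $x=(z,t)$ denotes a point of the
strip $x_\perp=0$. The gauge group $G$ is compact and simple. The loop carries
any irreducible representation, with dimension $N$ and Casimir constant $C_F$:
\begin{equation}
{\cal W}_\gamma=\frac1N\left\langle{\rm Tr}\,{\cal P}
\exp\left(ig\oint_\gamma A_\mu dx^\mu\right)\right\rangle
=1+\sum_{n\ge1}g^{2n}{\cal W}_{2n}(\gamma;\epsilon,R).
\end{equation}
The contour lies inside the strip and consists of finitely many $C^1$ arcs.
Each arc is either a segment at constant $t$ or the graph of a monotone,
possibly constant, function $z(t)$. All polygons and all piecewise analytic
curves are of this kind.

We need the family of gauges, familiar from theories on an interval \cite{RS},
\begin{equation}
\label{lag}
{\cal L}=\frac14F_{\mu\nu}^2
+\frac1{2\xi}(\partial_\alpha A_\alpha+\xi\partial_zA_z)^2
+\partial_\alpha\bar c\,D_\alpha c+\xi\,\partial_z\bar c\,D_zc ,
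\qquad \xi>0 .
\end{equation}
Feynman gauge is $\xi=1$. The boundary conditions are
\begin{eqnarray}
\label{bc}
z=0&:&\quad A_\alpha=c=\bar c=0,\qquad \partial_zA_z=0,\nonumber\\
z=R&:&\quad A_z=0,\qquad
\partial_zA_\alpha=\partial_zc=\partial_z\bar c=0 .
\end{eqnarray}
Thus $A_\alpha,c,\bar c$ are expanded in $\sin m_jz$ and $A_z$ in
$\cos m_jz$, with $m_j=(j+\frac12)\pi/R$, $j\ge0$. No field has a zero mode.

Let $K^{s}_{\tau,u}$ and $K^{c}_{\tau,u}$ be the kernels of
$\exp[\tau(\partial_\alpha^2+u\partial_z^2)]$ on the sine and cosine modes.
Omitting the unit colour matrix, the non-vanishing propagators are
\begin{eqnarray}
\label{prop}
\langle A_\alpha A_\beta\rangle&=&\int_0^\infty d\tau\left[
\delta_{\alpha\beta}K^s_{\tau,1}
-\int_1^\xi du\,\tau\,\partial_\alpha\partial_\beta K^s_{\tau,u}\right],
\nonumber\\
\langle A_zA_z\rangle&=&\int_0^\infty d\tau\,K^c_{\tau,\xi},\qquad
\langle c\,\bar c\rangle=\int_0^\infty d\tau\,K^s_{\tau,\xi}.
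\end{eqnarray}

The conditions (\ref{bc}) are BRST invariant \cite{BRSTbc}. Indeed the
variations of $A_\alpha,c,\bar c$ vanish at $z=0$, and the variation $D_zc$ of
$A_z$ vanishes at $z=R$. The conditions on normal derivatives are the natural
ones for the full action, so no surface terms arise. Dimensional
regularization, which acts only parallel to the walls \cite{LNWW}, respects
the BRST identities \cite{BM}. We shall use two standard consequences. The
first is that ${\cal W}_{2n}$ is independent of $\xi$. The second is that the
one-loop self-energy obeys
\begin{equation}
\label{ward}
\int d^2x\,d^2x'\,\partial_\mu\chi(x)\,\Pi_{\mu\nu}(x,x')\,
\partial_\nu\chi'(x')=0
\end{equation}
at zero transverse momentum, for test functions $\chi,\chi'$ supported inside
the strip.

\smallskip

Our first task is to control the dependence on $\epsilon$. Consider a
connected diagram with at least one vertex and with its external points in the
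strip. Give each line $l$ its parameter $\tau_l$ from eq.(\ref{prop}). Since
all external points have $x_\perp=0$, transverse momenta $k_l$ flow as in the
graph obtained by identifying those points. Let this graph have $h$ loops and
first Symanzik polynomial $U(\tau)$. The transverse integration is Gaussian.
It gives the factor $(4\pi)^{-h\epsilon/2}U^{-\epsilon/2}$ and the
contractions
\begin{equation}
\label{q}
\langle k_l^ik_{l'}^j\rangle=
\frac{\delta^{ij}q_{ll'}}{2\sqrt{\tau_l\tau_{l'}}}.
\end{equation}
Here $q$ is the orthogonal projector on the conserved flows, in the variables
$\sqrt{\tau_l}\,k_l$. Hence $|q_{ll'}|\le1$, and $Uq_{ll'}$ is a polynomial in
the $\sqrt{\tau}$'s.

The external indices lie in the strip, so transverse indices form closed
chains. Every term which contains one has an explicit factor
$\delta^{ii}=\epsilon$. The other terms contain the two-dimensional integrand.
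The factor $\epsilon$ could be compensated by a pole, as happens in
ref.\cite{BBN2}, so we must locate all poles.

Each cubic vertex carries one derivative, and we expand the diagram so that it
acts on a definite line. A line with both ends at a cubic vertex vanishes by
colour antisymmetry. If two cubic vertices are joined by two lines and both
derivatives act on the same one, we integrate by parts at one of the vertices.
There is no surface term, because a vertex containing $\partial_z$ also
contains $A_z$ and two sine fields, whose product vanishes on both walls. We
call {\it singular} the following subdiagrams:
\begin{itemize}
\item[(a)] a line with both ends at a quartic vertex;
\item[(b)] two cubic vertices joined by two lines, with one of their
derivatives on each line;
\item[(c)] two cubic vertices joined by a single line, which carries both
derivatives.
\end{itemize}
Distinct singular subdiagrams have no vertex in common. Types (a) and (b) are
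parts of the one-loop gluon self-energy. The ghost self-energy is not
singular, since one derivative acts on its outer antighost leg.

For a singular subdiagram $\sigma$, let $\lambda_\sigma$ be the sum of its
parameters $\tau_l$. Put $h_\sigma=1$ for types (a), (b) and $h_\sigma=0$ for
type (c). After all the other integrations, each term of the diagram has the
form
\begin{equation}
\label{amp}
\int_0^\infty\prod_\sigma d\lambda_\sigma\,
\lambda_\sigma^{-1-h_\sigma\epsilon/2}\,f(\lambda;\epsilon).
\end{equation}
We use units $R=1$ until further notice. Let $Z_\sigma$ be the operation of
setting $\lambda_\sigma=0$ in $f$, and let $d$ be the diameter of the set of
external points. The Appendix proves that there are constants $C,b>0$ and
$\eta>\epsilon_0>0$ such that $f$ is analytic for $|\epsilon|\le\epsilon_0$
and
\begin{equation}
\label{est}
\Big|\prod_{\sigma\in S}(1-Z_\sigma)f\Big|\le
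C\,e^{-bd}\prod_{\sigma\in S}\lambda_\sigma^{\eta}\;
\prod_\sigma e^{-b\lambda_\sigma}.
\end{equation}
Here $S$ is any set, possibly empty, of singular subdiagrams with
$\lambda_\sigma\le1$. The Appendix also shows that $Z_\sigma f=0$ for type
(c). For types (a) and (b), $Z_\sigma$ replaces $\sigma$ by a two-gluon vertex
with a constant coefficient and no derivatives.

The integral (\ref{amp}) therefore converges for ${\rm Re}\,\epsilon<0$. To
continue it we insert, for each $\sigma$,
\begin{equation}
\label{split}
1=\left[1-\theta(1-\lambda_\sigma)Z_\sigma\right]
+\theta(1-\lambda_\sigma)Z_\sigma .
\end{equation}
By eq.(\ref{est}) the bracket gives an integral which is analytic in the whole
disc. The last term gives $\int_0^1d\lambda\,\lambda^{-1-\epsilon/2}
=-2/\epsilon$. We sum it over the one-loop self-energy diagrams which can
occupy the place of $\sigma$. The Green functions then become sums of analytic
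subtracted diagrams, with one additional vertex
\begin{equation}
\label{vertex}
-\frac2\epsilon\,M_{\mu\nu}(\epsilon).
\end{equation}
The matrix $M$ is analytic. By $O(D-1)$ invariance its only components are
$M_{zz}$ and $M_{\alpha\beta}=M_{tt}\,\delta_{\alpha\beta}$.

Apply this decomposition to $\Pi_{\mu\nu}$ itself. The residue of
eq.(\ref{ward}) at $\epsilon=0$ gives $M_{zz}(0)=M_{tt}(0)=0$, so the vertex
(\ref{vertex}) is finite. As a check, in Feynman gauge the quartic tadpole,
the gluon loop and the ghost loop give, in this order,
\begin{equation}
M_{\mu\nu}=\frac{g^2C_A}{(4\pi)^{D/2}}
\left[(D-1)-\frac32(D-1)+\frac12\right]\delta_{\mu\nu}
=-\frac\epsilon2\,\frac{g^2C_A}{(4\pi)^{D/2}}\,\delta_{\mu\nu}.
\end{equation}

We conclude that, at each order, the connected Green functions are analytic
near $\epsilon=0$ and obey, uniformly in $\epsilon$,
\begin{equation}
\label{decay}
|G^{conn}(x_1,\dots,x_k)|\le C\,e^{-bd}.
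\end{equation}
The only exception is the free propagator, which is bounded by
$Cd^{-1/2}e^{-bd}$. These bounds are integrable along $\gamma$. Hence
${\cal W}_{2n}$ {\it is analytic at} $\epsilon=0$.

\smallskip

We now determine its value there. At $\epsilon=0$ all terms with a transverse
index outside the vertices (\ref{vertex}) disappear. Moreover
$U^{-\epsilon/2}=1$, so the parameter integrations decouple. We are left with
two-dimensional diagrams, in which a singular subdiagram with ends $x,x'$ acts
on the rest of the diagram, $\varphi(x,x')$, as
\begin{equation}
\label{kernel}
\int d^2x\,d^2x'\,k(x,x')
\left[\varphi(x,x')-\theta(1-|x-x'|)\varphi(x,x)\right]
+\int d^2x\,m(x)\varphi(x,x).
\end{equation}
Here $k$ is the product of the differentiated two-dimensional propagators at
$x\ne x'$, and $k=0$ for type (a). The function $m$ collects the subtracted
$\lambda$ integral for $\varphi=\theta(1-|x-x'|)$ and the vertex
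(\ref{vertex}). By eq.(\ref{gain}) it is integrable up to the walls.

Only $m$ could remember the higher dimensions, but it is fixed by
two-dimensional conditions. For type (c), eq.(\ref{kernel}) is the second
derivative of the propagator in the sense of distributions. For the sum of
types (a) and (b), suppose that two choices of $m_{\mu\nu}$ both give a Bose
symmetric self-energy obeying eq.(\ref{ward}). Their difference
$\delta m_{\mu\nu}$ is symmetric and satisfies
$\int\delta m_{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi'=0$. Taking
$\chi=\psi(x)e^{ipx}$, $\chi'=\psi'(x)e^{-ipx}$ and $p\to\infty$, we get
$\delta m_{\mu\nu}=0$. The limit $\epsilon\to0$ is thus determined by the
two-dimensional Feynman rules together with eq.(\ref{ward}).

At $D=2$, put $\kappa=\sqrt\xi$ and
\begin{equation}
\label{scale}
t'=\kappa t,\quad A'_t=\kappa^{-1/2}A_t,\quad A'_z=\kappa^{1/2}A_z,\quad
(c',\bar c')=\kappa^{1/2}(c,\bar c),\quad g'=\kappa^{-1/2}g .
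\end{equation}
Then
\[
F_{zt}=\kappa^{1/2}F'_{zt},\qquad
\partial_tA_t+\xi\partial_zA_z=\kappa^{3/2}\partial'\!\cdot\! A',\qquad
gA_\mu dx^\mu=g'A'_\mu dx'^\mu .
\]
The action (\ref{lag}) becomes the Feynman gauge action with coupling $g'$.
The boundary conditions, the form (\ref{kernel}) and the identity (\ref{ward})
are preserved. By the uniqueness just shown, the limiting Green functions in
the gauge $\xi$ are the rescaled ones of Feynman gauge.

Since the loop does not depend on $\xi$, we obtain an identity within Feynman
gauge:
\begin{equation}
\label{stretch}
{\cal W}_{2n}(\gamma;0,R)=\kappa^{-n}\,{\cal W}_{2n}(\gamma_\kappa;0,R),
\end{equation}
where $\gamma_\kappa$ is $\gamma$ stretched by the factor $\kappa$ along $t$.
The walls are not moved by this map, so the constants in eq.(\ref{decay}) stay
fixed. We can therefore evaluate the right-hand side for $\kappa\to\infty$.

The length of $\gamma_\kappa$ is ${\cal O}(\kappa)$. Because the arcs are
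monotone, its length inside any disc of radius $r$ is at most $Cr$, uniformly
in $\kappa$. By eq.(\ref{decay}), the modulus of a connected Green function
integrated along $\gamma_\kappa$ is then ${\cal O}(\kappa)$. The same holds
for the free propagator. A term of ${\cal W}_{2n}$ made of $j$ connected Green
functions thus contributes ${\cal O}(\kappa^{j-n})$ to eq.(\ref{stretch}).

Counting its couplings to the contour, a free propagator is of order $g^2$.
Every other connected function is at least of order $g^4$, since the one-point
function vanishes by colour symmetry. Hence $j<n$ except for the terms with
$n$ free propagators, and only these survive.

Let $\Delta^{s,c}=\int_0^\infty d\tau K^{s,c}_{\tau,1}$ at $D=2$. In the
coordinates of the original contour, each free propagator, together with its
factor $1/\kappa$, is
\begin{equation}
\kappa\,\Delta^s\big(z,z';\kappa(t-t')\big)\,dt\,dt'
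+\frac1\kappa\,\Delta^c\big(z,z';\kappa(t-t')\big)\,dz\,dz' .
\end{equation}
The second term tends to zero, since $|\Delta^c|\le C|z-z'|^{-1/2}$. In the
first we set $v=\kappa(t-t')$. The function $\Delta^s$ is even in $v$, is
bounded by $C|v|^{-1/2}e^{-b|v|}$, and satisfies
\begin{equation}
\int dv\,\Delta^s(z,z';v)=\frac2R\sum_{j\ge0}
\frac{\sin m_jz\,\sin m_jz'}{m_j^2}=\min(z,z').
\end{equation}

We may now use dominated convergence. For almost all values of the $n$ times
$t$, the two ends of each propagator are, for large $\kappa$, separated in
time from those of all the others. The exchanges are therefore instantaneous
and ordered in time. Let $z_i(t)$ be the points of $\gamma$ at time $t$. Let
$Q_i^a$ be the generators on these strands, in the given or in the conjugate
representation according to their orientation. The limit is the expansion of
\begin{equation}
\label{axial}
{\cal T}\exp\Big[-\frac{g^2}2\int dt\sum_{i,j}\min(z_i,z_j)Q_i^aQ_j^a\Big]
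={\cal T}\exp\Big[-\frac{g^2}2\int dt\,dz\,
\Big(\sum_{z_i>z}Q^a_i\Big)^2\Big],
\end{equation}
with the colour indices contracted along the contour and an overall factor
$1/N$.

The exponent is the electric energy required by Gauss' law. Equation
(\ref{axial}) is the Wilson loop in complete axial gauge, with propagator
$\min(z,z')\delta(t-t')$ and the symmetric rule $\theta(0)=1/2$ on a single
strand. This series is entire in $g^2$ and equals the exact loop
${\cal W}^{ex}$ on the plane (ref.\cite{driver} and Theorem 1 of
ref.\cite{Ng2}). For instance, with two strands $Q_1=-Q_2$, the sum on the
left is $C_F|z_1-z_2|$, and eq.(\ref{area}) follows. This proves
eq.(\ref{main}).

\smallskip

Consider next the rectangle $z_1\le z\le z_2$, $|t|\le T$. Assign to each
connected Green function the time interval spanned by its ends, and merge
overlapping intervals into blocks. Between two blocks the static pair is in
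its unique singlet state, so the colour trace factorizes over the blocks. The
loop is therefore the partition function of a gas of hard rods on $[-T,T]$.

The activities of the rods which do not touch the ends are translation
invariant. By eq.(\ref{decay}), all activities decay exponentially with the
length of the rod, uniformly in $\epsilon$. At a given order in $g$, the Mayer
expansion of $\log{\cal W}$ contains only connected clusters of a bounded
number of rods. Hence
\begin{equation}
\log{\cal W}=-2T\,V(\epsilon)+{\cal O}(T^0)
\end{equation}
order by order, uniformly near $\epsilon=0$. The coefficients of the potential
$V$ are uniform limits of analytic functions, so they are analytic. Equation
(\ref{main}) gives
\begin{equation}
\label{pot}
\lim_{\epsilon\to0}V(\epsilon)=\frac12g^2C_F|z_1-z_2|
\end{equation}
to all orders. Between the walls the limits $T\to\infty$ and $\epsilon\to0$
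commute.

\smallskip

Finally we send the walls away, at ${\cal O}(g^4)$. We now take the size
$\ell$ of the contour as the unit of length, and place $\gamma$ around a point
$x_0$ with $z_0=R/2$. For $R\to\infty$ we use the operator product expansion
in dimensional regularization \cite{OPE},
\begin{equation}
\label{ope}
{\cal W}_\gamma\sim{\cal W}^\infty_\gamma
+\sum_{O\neq1}{\cal C}_O(\gamma;\epsilon)\,\langle O(x_0)\rangle .
\end{equation}
It holds order by order in $g$, uniformly on compact sets of $\epsilon$ free
of poles. The coefficients are those of unbounded space, and the walls enter
only through the expectation values. Only gauge invariant operators contribute
\cite{JL}.

Give dimension 2 to $gF_{\mu\nu}$ and dimension 1 to $D_\mu$. Every operator
in the sum then has dimension $d_O\ge4$. By scaling, the $g^{2j}$ term of
$\langle O\rangle$ is proportional to $R^{2j-d_O-j\epsilon}$. At
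${\cal O}(g^4)$ we have $j=1$ or $2$. For $|\epsilon|\le1/4$ all terms are
thus ${\cal O}(R^{-1/2})$, except the one with $d_O=4$ and $j=2$. This term
requires only the classical coefficient, which is the familiar small-loop
formula \cite{Shif}
\begin{equation}
\label{small}
-\frac{C_F{\cal A}^2}{2\dim G}\,\langle g^2F^a_{zt}F^a_{zt}\rangle,\qquad
{\cal A}=\oint_\gamma z\,dt .
\end{equation}
Therefore
\begin{equation}
\label{exp}
{\cal W}_4(\gamma;\epsilon,R)={\cal W}_4^\infty(\gamma;\epsilon)
+H(\epsilon)\,{\cal A}^2R^{-2\epsilon}+E(\epsilon,R),
\end{equation}
where $H$ does not depend on the contour. On a small circle
$|\epsilon|=\epsilon_1$ we have $|E|\le CR^{-1/2}$. We choose the circle so
that the meromorphic functions ${\cal W}_4^\infty$ and $H$ have no poles in
the closed disc, except possibly at the origin.

The left-hand side is analytic in a disc which does not depend on $R$. The
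singular Laurent coefficients of $E$ at $\epsilon=0$ are therefore polynomials
in $\log R$. By Cauchy's formula they are also ${\cal O}(R^{-1/2})$, so they
vanish. Hence $E$ is analytic, and by the maximum principle its bound holds
throughout the disc.

For the rectangle, ${\cal W}_4^\infty$ is regular by eq.(\ref{BBN}). It
follows that $H$ is regular, and then that ${\cal W}_4^\infty$ is regular for
every contour. Setting $\epsilon=0$ in eq.(\ref{exp}), using eq.(\ref{main})
and letting $R\to\infty$, we get
\begin{equation}
\label{general}
{\cal W}_4^\infty(\gamma;0)={\cal W}_4^{ex}(\gamma)-H(0)\,{\cal A}^2 .
\end{equation}
The rectangle fixes $H(0)=B$. For $\epsilon\geq0$ we have
$R^{-2\epsilon}\le1$, so replacing ${\cal W}_4^\infty$ and $H$ in
eq.(\ref{exp}) by their values at $\epsilon=0$ costs ${\cal O}(\epsilon)$,
uniformly in $R$. This gives eq.(\ref{cross}).

Equation (\ref{general}) also extends eq.(\ref{BBN}) to all our contours. The
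appearance of the signed area can be checked in light-cone gauge. There the
self-energy correction to the propagator tends to a multiple of $(x^--y^-)^2$
\cite{BBN2}, and
\[
\oint\!\!\oint dx^+dy^+(x^--y^-)^2=-2\Big(\oint x^-dx^+\Big)^2 .
\]

\section{Conclusions}

Between a Dirichlet and a Neumann wall, perturbative YM theory is continuous
at $D=2$ to all orders, and its limit is the exact theory on the plane. The
propagators are the ordinary causal ones, continued to Euclidean time. Thus
exponentiation in terms of $C_F$ requires neither light-front quantization nor
a sum over instantons. In fact the strip has no instantons: the field
equations make $F_{zt}$ covariantly constant, and it vanishes at $z=R$.

The discontinuity of refs.\cite{BDG,BBN1,BBN2} arises from taking the infinite
volume limit first. If $\epsilon\to0$ and $R\to\infty$ with
$s=\epsilon\log(R/\ell)$ fixed, eq.(\ref{cross}) gives
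\begin{equation}
{\cal W}_4\to{\cal W}_4^{ex}
-\frac{C_FC_A{\cal A}^2}{16\pi^2}\left(1+\frac{\pi^2}3\right)
\left(1-e^{-2s}\right).
\end{equation}
The two terms in $1+\pi^2/3$ come from different diagrams in light-cone gauge,
but they are removed together by the condensate (\ref{small}) induced by the
walls. This condensate falls off as $R^{-2(D-2)}$. For $D>2$ the loop forgets
the boundary conditions at this order, whereas at $D=2$ it does not. At
${\cal O}(g^4)$, this answers the question of ref.\cite{BBN2} about the
special role of two dimensions.

Our results hold order by order, and the neighbourhood of $\epsilon=0$ given
by the proof depends on the order. Beyond ${\cal O}(g^4)$, power counting
allows terms in eq.(\ref{ope}) which grow with $R$ when $\epsilon\ne0$. We
make no claim about removing the walls first at those orders, and we have not
treated dynamical quarks.

\appendix
\section*{}

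Here we prove eq.(\ref{est}) and the statements about $Z_\sigma$. We set
$R=1$. The positive constants $C,b$ depend on the diagram and on $\xi$, and
may change from line to line. Lines which do not belong to a singular
subdiagram will be called regular.

With $k_\tau(z)=(4\pi\tau)^{-1/2}e^{-z^2/4\tau}$, the part of
$K^{s,c}_{\tau,u}$ which lies in the strip is
\begin{equation}
\label{images}
k_\tau(t-t')\sum_{j=-\infty}^{\infty}(-1)^j
\left[k_{u\tau}(z-z'+2j)\mp k_{u\tau}(z+z'+2j)\right].
\end{equation}
Let $r_l$ be the number of vertex derivatives, in any direction, which act on
the line $l$. Let ${\cal K}_l$ be its kernel, including its derivatives in the
strip and the powers of $\tau_l$ from eqs.(\ref{prop}) and (\ref{q}). Using
eq.(\ref{images}) for $\tau\le1$ and the mode sum for $\tau\geq1$, we have
\begin{equation}
\label{heat}
|{\cal K}_l(\tau;x,x')|\le
C\,\tau^{-1-r_l/2}\,e^{-b\tau-b|x-x'|^2/\tau}.
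\end{equation}
The factor $\tau\partial_\alpha\partial_\beta$ in eq.(\ref{prop}) does not
change this bound. Regular lines have $r_l\le1$ and distinct end points.

We need two refinements. Let $\varrho(x)$ be the distance from $x$ to the
nearer wall. All images lie outside the strip, so for $\tau\le1$ the image
terms obey eq.(\ref{heat}) with an extra factor $e^{-b\varrho^2/\tau}$.
Secondly, one more derivative costs $\tau^{-1/2}$. Moving an end point by $y$
therefore changes ${\cal K}_l$ by at most $(|y|/\sqrt\tau)^\zeta$ times the
sum of the bounds (\ref{heat}) at the two positions, for any $0<\zeta\le1$.

In a singular subdiagram we put $\tau_l=\lambda a_l$, with $\sum a_l=1$. If it
has two vertices, we write them as $x$ and $x'=x+\sqrt\lambda\,w$. Its kernels
and its measure combine into $d^2x\,d\lambda/\lambda$ times a weight bounded
by $Ce^{-b\lambda}$ times
\begin{equation}
\label{weights}
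1,\qquad (a_1a_2)^{-3/2}e^{-bw^2/a_1a_2}\,da_1\,d^2w,\qquad e^{-bw^2}d^2w,
\end{equation}
for types (a), (b), (c) respectively. These weights are integrable, also after
multiplication by any power of $|w|$.

We turn to the transverse factor. One has
$U=U'\prod_\sigma\lambda_\sigma^{h_\sigma}$. Here $U'$ is the Symanzik
polynomial of the graph in which each loop (a) is deleted and each double line
(b) is replaced by one line with parameter $\lambda a_1a_2$. It has
non-negative coefficients. When all the $\lambda_\sigma$ vanish, it reduces to
the non-zero polynomial of the graph with the singular subdiagrams contracted.
Hence
\begin{equation}
\Lambda^{-1}\le U'\le C\Lambda,\qquad
\Lambda=\prod_{l\ {\rm regular}}\max(\tau_l,\tau_l^{-1})
\prod_\sigma(1+\lambda_\sigma).
\end{equation}

Since $|q_{ll'}|\le1$, the polynomial $Uq_{ll'}$ is divisible by
$\prod\lambda_\sigma^{h_\sigma}$. So $U'q_{ll'}$ is a polynomial in the
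$\sqrt\lambda$, the $\sqrt a$ and the regular $\sqrt\tau$. The transverse
factor $X=U'^{-\epsilon/2}\prod q$ then satisfies
$|X|\le C\Lambda^{|\epsilon|}$ and
$|\partial X/\partial\sqrt{\lambda_\sigma}|\le C\Lambda^p$, for some $p\geq1$
and all $|\epsilon|\le1$. Interpolating between these two bounds, we find for
$\lambda_\sigma\le1$
\begin{equation}
\label{X}
|(1-Z_\sigma)X|\le C\lambda_\sigma^{\zeta/2}\Lambda^{|\epsilon|+p\zeta}.
\end{equation}

Setting one $\lambda_\sigma\le1$ to zero changes the integrand of $f$ in four
ways:
\begin{itemize}
\item the factor $X$ changes as in eq.(\ref{X});
\item the regular lines which end at $x'$ are moved to $x$, which gives a
factor $(\sqrt{\lambda_\sigma}|w|/\sqrt{\tau_l})^\zeta$;
\item the image terms in $\sigma$ are dropped, and these carry
$e^{-b\varrho^2/\lambda_\sigma}\le C(\sqrt{\lambda_\sigma}/\varrho)^\zeta$;
\item the condition that $x'$ lie in the strip is dropped, which matters only
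where $\sqrt{\lambda_\sigma}|w|/\varrho\geq1$.
\end{itemize}
The difference is therefore bounded by finitely many products of the bounds
(\ref{heat}) and (\ref{weights}), each multiplied by
\begin{equation}
\label{gain}
C\lambda_\sigma^{\zeta/2}\,(1+|w|)\,\varrho(x)^{-\zeta}\,\Lambda^\delta,
\qquad \delta=\epsilon_0+(p+1)\zeta .
\end{equation}
The integrand of $f$ itself obeys the same bound, for all $\lambda$, with the
factor (\ref{gain}) replaced by $C\Lambda^\delta$.

It remains to integrate these bounds. From the exponential in eq.(\ref{heat})
we extract a factor $e^{-b|x-x'|}$ for every line. Since the diagram is
connected, these factors are together bounded by
$e^{-bd}\prod_ve^{-b|x_v-x_1|}$, with a smaller $b$, where $x_1$ is an
external point and $v$ runs over the vertices. Integrating the parameter of a
regular line, with its share of $\Lambda^\delta$, gives at most
$C|y_l|^{-r_l-2\delta}e^{-b|y_l|}$, where $y_l$ is the separation of its ends.

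We split the resulting function of the vertex positions as $\Phi\Psi$. The
factor $\Phi$ contains $\prod|y_l|^{-r_l}$, and $\Psi$ contains
$\varrho^{-\zeta}\prod|y_l|^{-2\delta}$. The exponentials are shared equally.
By H\"older's inequality, $\Psi$ is in $L^5$ if $\delta$ and $\zeta$ are small
enough. It is thus sufficient to show that $\Phi$ is in $L^{5/4}$.

Draw an arrow from each cubic vertex outside the singular subdiagrams, along
the line which carries its derivative. Each arrow contributes to $\Phi^{5/4}$
a factor $\phi(y)=|y|^{-5/4}e^{-b|y|}$, which belongs to $L^r$ for
$1\le r<8/5$. At most one arrow leaves a vertex. The arrows therefore form
trees, attached either to a point with no outgoing arrow or to a cycle. The
trees are integrated leaf by leaf, using $\phi\in L^1$.

A cycle has length $j\ge3$, because those of length one vanish by colour and
those of length two are precisely the subdiagrams (b) and (c). Since
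$j/(j-1)\le3/2<8/5$, Young's inequality shows that the $j$-fold convolution of
$\phi$ is bounded. The remaining vertex of each cycle, and the vertices with
no outgoing arrow, are integrated with their factors $e^{-b|x_v-x_1|}$. All
these estimates are uniform in the external points and in the shifts
$\sqrt\lambda\,w$.

The integral defining $f$ thus converges absolutely and uniformly in
$\epsilon$, so $f$ is analytic. We have obtained eq.(\ref{est}) for empty $S$,
and for a single $\sigma$ with exponent $\zeta/2$. For a general $S$, apply
the single difference to the subdiagram with the smallest $\lambda_\sigma$ and
expand the other factors $1-Z$. If the diagram has $n_s$ singular subdiagrams,
then $\min_S\lambda_\sigma\le\prod_S\lambda_\sigma^{1/n_s}$. This gives
eq.(\ref{est}) with $\eta=\zeta/2n_s$. We choose first $\zeta$ and then
$\epsilon_0<\eta$, both small enough for $\Psi$ to be in $L^5$.

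At $\lambda_\sigma=0$ the only dependence on $w$ is in the free Gaussian
kernels of $\sigma$, and $w$ ranges over the whole plane. For type (c), a
derivative in the strip makes the integrand a total derivative in $w$. A
transverse derivative gives instead a factor $q_{ll'}$, which contains
$\sqrt{\tau_l}$ and vanishes. Hence $Z_\sigma f=0$.

For types (a) and (b), the transverse loop momentum of $\sigma$, rescaled by
$\sqrt{\lambda_\sigma}$, decouples from the others in the Gaussian weight. So
$X$ factorizes into a function of the $a_l$ and the transverse factor of the
contracted diagram. The integral over $a_1$ and $w$ is a constant, and the
outer lines meet at $x$ with no derivative coming from $\sigma$. This is the
local vertex used in eq.(\ref{vertex}).

\end{document}
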